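\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Et}{\mathbb E_{t-1}}
\newcommand{\Pt}{\mathbb P_{t-1}}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\1}{\mathbf 1}
\newcommand{\X}{\mathbf X}
\newcommand{\bS}{\mathbf S}
\newcommand{\A}{\mathbf A}
\newcommand{\I}{\mathbf I}
\newcommand{\e}{\mathbf e}
\newcommand{\vep}{\varepsilon}
\newcommand{\stp}{\stackrel{\P}{\to}}
\newcommand{\std}{\stackrel{\rm d}{\to}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\dg}{dg}
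\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{The eigenstructure of heavy-tailed stochastic volatility models with leverage: sharp conditions on the volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sample covariance matrix of $n$ observations of a $p$-dimensional stochastic volatility model with regularly varying noise, as $p,n\to\infty$. The volatilities may be unbounded and non-stationary, and they may depend on the past noise of all components. For every tail index $\alpha\in(0,4)$ and every growth rate of $p$, under a Breiman-type integrability assumption, we show that the matrix is approximated by its diagonal if and only if two explicit sums of volatilities are negligible. A third condition yields Poisson convergence of the eigenvalues, and without leverage all three conditions are necessary for it. A version at $\alpha=4$ is included. These results extend theorems of Heiny and Mikosch, whose Poisson limit requires bounded, strongly mixing volatilities independent of the noise. We deduce the critical moment, mixing and long memory exponents, and we approximate eigenvalues and eigenvectors under additional linear dependence without any band condition.
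\end{abstract}

\section{The stochastic volatility model with leverage}

Financial returns typically have heavy tails, their volatility is persistent, and it reacts to past returns. The last feature is called \emph{leverage}. For a single series, Kulik and Soulier \cite{KS} developed limit theory that accommodates all three. This paper concerns $p=p_n\to\infty$ such series observed at $n$ time points. The $p\times n$ data matrix $\X$ has entries
\begin{equation}\label{model}
X_{it}=\sigma_{it}Z_{it},\qquad i=1,\dots,p,\quad t=1,\dots,n .
\end{equation}
For each $n$ there is a filtration $(\F_t)$ such that $\sigma_{it}\ge0$ is $\F_{t-1}$-measurable, while $(Z_{1t},\dots,Z_{pt})$ is $\F_t$-measurable, is independent of $\F_{t-1}$, and consists of iid copies of a fixed variable $Z$. The volatilities may depend on $n$. We say that there is \emph{no leverage} if the fields $(\sigma_{it})$ and $(Z_{it})$ are independent. An example with leverage is $\log\sigma_{it}=\sum_{j\in\mathbb Z}\sum_{l\ge1}\psi_{jl}\eta_{i-j,t-l}$, where $\sum\psi_{jl}^2<\infty$, the pairs $(\eta_{it},Z_{it})$ are iid, and $\eta_{it}$ is standard normal and dependent on $Z_{it}$.

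Our object is the \emph{sample covariance matrix} $\bS=\X\X'$. Two assumptions are in force throughout. The first concerns the noise.
\begin{itemize}
\item[(Z)] $\P(|Z|>x)=x^{-\alpha}L(x)$ with $\alpha\in(0,4]$ and $L$ slowly varying. If $\alpha>1$, then $\E[Z]=0$. If $\alpha=4$, then $L(x)\to\infty$.
\end{itemize}
The second makes the volatility lighter-tailed than the noise. Put
\[
h(s)=\sup_{x>0}\frac{\P(s|Z|>x)}{\P(|Z|>x)},\qquad s\ge0 .
\]
\begin{itemize}
\item[(V)] The family $(h(\sigma_{it}))_{i,t,n}$ is uniformly integrable. If $\alpha=4$, we require the stronger condition
\begin{equation}\label{plus}
\sup_{i,t,n}\E[\sigma_{it}^r]<\infty\ \text{ for some } r>\alpha,\qquad \log p\asymp\log n .
\end{equation}
\end{itemize}
By the Potter bounds \cite{BGT}, $s^\alpha\le h(s)\le C_\delta(1+s^{\alpha+\delta})$ for all $\delta>0$. So for $\alpha<4$ a bounded moment of any order above $\alpha$ suffices, as in Breiman's lemma. If $L(x)\asymp1$ at infinity, one can take $\delta=0$. For identically distributed volatilities (V) then just says $\E[\sigma^\alpha]<\infty$.

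For iid entries, Poisson limits of the largest eigenvalues go back to Soshnikov \cite{So} and Auffinger, Ben Arous and P\'ech\'e \cite{ABP}. General polynomial growth of $p$ is treated in \cite{HM17}, linear processes in \cite{DPS}, and stochastic volatility with fixed $p$ in \cite{JMRX}. The closest work is that of Heiny and Mikosch \cite{HM19}. They assume no leverage, a stationary volatility field with all moments finite, $\alpha\in(0,2)\cup(2,4)$, and $p$ regularly varying with index $\beta\in(0,1]$. Their Theorem~2.1 approximates $\bS$ by its diagonal. Their Theorem~2.3 gives the Poisson limit if the field is also ergodic and \emph{bounded}, and its rows are strongly mixing at rate $j^{-\theta}$ with $\theta>1$. This excludes log-normal volatility, long memory and leverage.

In Section~\ref{sec:main} we replace these hypotheses by conditions that are necessary and sufficient. In Section~\ref{sec:A} we remove the band condition from the results of \cite{HM19} on linearly transformed data. We do not treat models such as GARCH, in which the volatility has as heavy a tail as the data, and we do not identify the limit laws that arise when our conditions fail.

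Under leverage one cannot condition on the volatility field, and a criterion that is also necessary leaves no room for logarithmic losses. Section~\ref{sec:bound} provides a norm bound that deals with both difficulties. Sections~\ref{sec:p1}--\ref{sec:p4} contain the remaining proofs.

\subsection*{Some basic notation}
\subsubsection*{Matrices}
A real symmetric matrix $B$ has eigenvalues $\lambda_1(B)\ge\dots\ge\lambda_p(B)$ and orthonormal eigenvectors $\mathbf v_j(B)$. Its diagonal part is $\diag(B)$, the vector of its diagonal entries is $\dg(B)$, and $\off(B)=B-\diag(B)$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_q$ for the $\ell_q$-norm of a vector, $\circ$ for the coordinatewise product, and $\e_i$ for the canonical basis vectors. A prime means transposition without conjugation.
\subsubsection*{Normalization and conditioning}
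The sequence $(a_k)$ satisfies $k\,\P(|Z|>a_k)\to1$. The symbols $\Et$ and $\Pt$ refer to conditioning on $\F_{t-1}$. Constants $C$ may change from line to line.

\section{Convergence results}\label{sec:main}

The criteria involve the truncated conditional variances and their column sums,
\[
v_{it}=\Et\big[X_{it}^2\wedge a_{np}^2\big],\qquad V_t=\sum_{i=1}^pv_{it}.
\]
Note that $v_{it}$ is a deterministic function of $\sigma_{it}$.

\begin{theorem}[Approximation by the diagonal]\label{thm:diag}
Consider the model \eqref{model} under {\rm(Z)} and {\rm(V)}, with $p\to\infty$. Then
\begin{equation}\label{diag}
a_{np}^{-2}\,\|\bS-\diag(\bS)\|\stp0
\end{equation}
if and only if both of the following hold:
\begin{gather}
a_{np}^{-2}\max_{t\le n}V_t\stp0,\tag{D1}\\
a_{np}^{-4}\max_{i\le p}\sum_{t=1}^nv_{it}V_t\stp0.\tag{D2}
\end{gather}
\end{theorem}

The proof is given in Section~\ref{sec:p1}. The analogs of these two quantities appear in the bounds of Oliveira Santos \cite{OS} for Gaussian matrices with a deterministic variance profile. Those bounds refine \cite{CHZ} and contain logarithmic error terms.

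\begin{remark}
The range of tails in (Z) cannot be enlarged. Let $\sigma_{it}\equiv1$, $\E[Z]=0$ and $\E[Z^2]=1$. By the central limit theorem, the expected proportion of $j\ge2$ with $|S_{1j}|>\sqrt n$ has a positive limit. Hence $\|\off(\bS)\e_1\|\ge c\sqrt{np}$ with probability at least $c$, for some $c>0$. So \eqref{diag} forces $x^4\P(|Z|>x)\to\infty$ along $x=a_{np}$. For iid entries with a finite positive limit of $x^4\P(|Z|>x)$, see Han \cite{Han}.
\end{remark}

For a deterministic centering sequence $(c_n)$ we introduce a third condition:
\begin{equation}
a_{np}^{-2}\max_{i\le p}\Big|\sum_{t=1}^nv_{it}-c_n\Big|\stp0.\tag{D3}
\end{equation}

\begin{theorem}[Point process convergence]\label{thm:pp}
In the setting of Theorem~\ref{thm:diag}, assume that
\begin{equation}\label{lln}
\frac1{np}\sum_{i,t}\sigma_{it}^\alpha\stp\mu
\end{equation}
for a constant $\mu\in(0,\infty)$. Let $N$ be a Poisson process on $(0,\infty)$ with $\E[N(x,\infty)]=\mu x^{-\alpha/2}$. Consider the following statements.
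\begin{itemize}
\item[\rm(a)] Conditions {\rm(D1)--(D3)} hold.
\item[\rm(b)] $a_{np}^{-2}\big\|\bS-c_n\I-\diag\big(\max_tX_{1t}^2,\dots,\max_tX_{pt}^2\big)\big\|\stp0$.
\item[\rm(c)] $\sum_{i=1}^p\delta_{a_{np}^{-2}(\lambda_i(\bS)-c_n)}\std N$ as point processes on $[-\infty,\infty]\setminus\{0\}$.
\end{itemize}
Then {\rm(a)} and {\rm(b)} are equivalent, and they imply {\rm(c)}. If there is no leverage, all three are equivalent.
\end{theorem}

The proof is given in Section~\ref{sec:p2}. Under leverage (c) need not imply (a); see Remark~\ref{rem:lev}. For a stationary ergodic field, \eqref{lln} holds with $\mu=\E[\sigma^\alpha]$. Statement (c) gives a Fr\'echet limit for $a_{np}^{-2}(\lambda_1(\bS)-c_n)$.

The next three corollaries, proved in Section~\ref{sec:p3}, evaluate the conditions.

\begin{corollary}\label{cor:simple}
\begin{enumerate}
\item If $\alpha<2$, or if $\alpha=2$ and \eqref{plus} holds, then {\rm(D1)--(D3)} are satisfied with $c_n=0$.
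\item If $\alpha>2$, both theorems remain true with $v_{it}$ replaced by $\sigma_{it}^2\,\E[Z^2]$.
\end{enumerate}
\end{corollary}

\begin{corollary}[The critical moment]\label{cor:mom}
Let $\alpha\in(2,4)$ and $p=n^{\beta+o(1)}$ with $0<\beta<2/(\alpha-2)$. Put
\[
r^*=\max\Big\{\frac{2\alpha}{2-(\alpha-2)\beta},\ \frac{2\alpha\beta}{(4-\alpha)(1+\beta)}\Big\}.
\]
If $\sup_{i,t,n}\E[\sigma_{it}^r]<\infty$ for some $r>r^*$, then \eqref{diag} holds. For each $r\in(\alpha,r^*)$ there is a stationary ergodic field without leverage for which $\E[\sigma^r]<\infty$ and \eqref{diag} fails.
\end{corollary}

For instance, $r^*=2\alpha/(4-\alpha)$ when $p$ is proportional to $n$.

\begin{corollary}[The critical dependence]\label{cor:dep}
Let $\alpha$ and $p$ be as in Corollary~\ref{cor:mom}. Let $(\sigma_{it})$ be a non-zero stationary ergodic field with all moments finite, and let $c_n=n\,\E[X_{11}^2]$. Then {\rm(a)--(c)} hold, with or without leverage, in each of the following cases.
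\begin{enumerate}
\item $\beta>\alpha/2-1$.
\item $(\sigma_{1t})$ is strongly mixing at rate $O(j^{-\theta})$ with $\theta>\alpha/2-1$.
\item $(\log\sigma_{1t})$ is Gaussian with autocovariances $O(j^{-\theta})$, where $\theta>0$ and $\theta>2-4(1+\beta)/\alpha$.
\end{enumerate}
For $\beta<\alpha/2-1$ both thresholds for $\theta$ are sharp, already without leverage. If $0<\theta<\alpha/2-1$, then {\rm(c)} fails for some bounded field with iid rows and mixing rate $O(j^{-\theta})$. If $0<\theta<2-4(1+\beta)/\alpha$, then {\rm(c)} fails whenever $(\log\sigma_{1t})$ is Gaussian with autocovariances $\sim cj^{-\theta}$, $c>0$.
\end{corollary}

Corollaries~\ref{cor:simple}--\ref{cor:dep} contain Theorems~2.1 and~2.3 of \cite{HM19}. When $p$ is proportional to $n$, no mixing assumption is needed at all.

\section{Additional linear dependence}\label{sec:A}

We now consider the data $\A^{1/2}\X$, where $\A=\A_n$ is a deterministic positive semidefinite $p\times p$ matrix. Theorems~3.4 and~3.7 of \cite{HM19} require $\A$ to be nearly banded and the volatility rows to be iid. Neither assumption is needed. Let $L_j$ be the position of the $j$th largest of the numbers $(S_{ii}-c_n)A_{ii}$.

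\begin{theorem}[Eigenvalues and eigenvectors]\label{thm:A}
Assume {\rm(Z)}, {\rm(V)}, \eqref{lln}, {\rm(D1)--(D3)} and $\sup_n\|\A\|<\infty$. Put $\mathbf T=\A^{1/2}(\bS-c_n\I)\A^{1/2}$. Then
\[
a_{np}^{-2}\max_{i\le p}\big|\lambda_i(\mathbf T)-\lambda_i\big(\diag(\bS-c_n\I)\diag(\A)\big)\big|\stp0 .
\]
If also $\inf_{n,i}A_{ii}>0$, then for every fixed $j\ge1$,
\[
\min_{\pm}\Big\|\mathbf v_j(\mathbf T)\pm\frac{\A^{1/2}\e_{L_j}}{\|\A^{1/2}\e_{L_j}\|}\Big\|\stp0 .
\]
\end{theorem}

The proof is given in Section~\ref{sec:p4}. For $\A=\I$, each leading eigenvector of $\bS$ concentrates on one coordinate.

\section{A norm bound for adapted columns}\label{sec:bound}

\begin{proposition}\label{prop}
Let $y_1,\dots,y_n$ be adapted random vectors in $[-1,1]^p$. Assume that, given $\F_{t-1}$, the coordinates $y_{it}$ of $y_t$ are independent and centered. Put $M=\off(\sum_ty_ty_t')$ and
\[
\tau_t=\sum_i\Et[y_{it}^2],\qquad
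\rho_t=\sum_i\big(\Et[y_{it}^2]\big)^2+\Big(\sum_i\Et[y_{it}^4]\Big)^{3/2}+\sum_i\Et[y_{it}^6].
\]
There is an absolute constant $C$ such that, for all $\rho\in(0,1]$,
\[
\P\Big(\|M\|>3,\ \max_t\tau_t\le\tfrac1{16},\ \max_i\sum_t\tau_ty_{it}^2\le\tfrac1{16},\ \sum_t\rho_t\le\rho\Big)\le C\rho .
\]
\end{proposition}

As in Lata{\l}a's inequality \cite{La} for independent entries, a sum of moments takes the place of a dimensional factor. The proof adds one column at a time and shifts the spectral parameter, separately in each coordinate, so that the resolvent is nearly a martingale. This idea comes from the barrier method \cite{BSS,SV} and the method of random characteristics \cite{vSW}. The shift resembles the diagonal term of the Ihara--Bass formula \cite{BBK}. Excluding outliers through an expected spectral transform follows Haagerup and Thorbj{\o}rnsen \cite{HT}. All constants in this section are absolute unless indicated otherwise.

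\begin{proof}
Replace the columns by zero from the first $t$ onwards at which $\tau_t>1/16$, or $\max_i\sum_{l<t}\tau_ly_{il}^2>1/16$, or $\sum_{l\le t}\rho_l>\rho$. This rule is predictable and changes nothing on the event in question. With $D_t=\diag(y_ty_t')$, we may therefore assume
\begin{equation}\label{stop}
\tau_t\le\tfrac1{16},\qquad\sum_t\tau_tD_t\preceq\tfrac18\I,\qquad\sum_t\rho_t\le\rho ,
\end{equation}
and we must show $\P(\|M\|>3)\le C\rho$.

\subsubsection*{Step 1. The shifted resolvent}
Fix $z\in\mathbb C$ with $|z|\ge1$ and $\im z>0$, and put $K=2+2/\im z$. Define
\[
b_t=\frac z{z-\tau_t},\qquad H_t=z\I+\sum_{l\le t}(b_lD_l-y_ly_l'),\qquad G_t=H_t^{-1}.
\]
We have $|b_t|\le2$ and $\im b_t\ge-2\tau_t\im z$. By \eqref{stop}, every matrix
\[
H=H_{t-1}+\vartheta_1b_tD_t-\vartheta_2y_ty_t',\qquad\vartheta_1,\vartheta_2\in[0,1],
\]
is complex symmetric with $\im H\succeq K^{-1}\I$. So its eigenvalues lie in the upper half-plane, and $\|H^{-1}\|\le K$. For a real vector $v$ we also have $\im(v'H^{-1}v)\le-K^{-1}\|H^{-1}v\|^2$. Hence, whenever $R\ge K\|v\|^2$,
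\begin{equation}\label{disc}
v'H^{-1}v\in\mathcal D_R:=\{w\in\mathbb C:|w|^2\le-R\im w\}.
\end{equation}
The set $\mathcal D_R$ is the disc of diameter $R$ touching the real axis from below at $0$. Its distance from $1$ is at least $1/(1+R)$.

We will control $d_t=\dg(G_t-z^{-1}\I)$ and, with principal logarithms,
\[
\Phi_t(z)=\tr\log H_t-p\log z-\sum_{l\le t}\Big[\log\Big(1-\frac{\tau_l}z\Big)+\frac{\tau_l}{z-\tau_l}\Big].
\]
Both vanish at $t=0$.

\subsubsection*{Step 2. Moments and expansions for one column}
Fix $t$. Write $y,D,b,\tau$ for the quantities at time $t$, and put $G=G_{t-1}$, $d=d_{t-1}$. Let $\Sigma=\Et[D]$, $s=\dg(\Sigma)$, and
\[
u=Gy,\qquad\xi=y'Gy-\tr(\Sigma G),\qquad\chi=\tr(\Sigma G)-\tau/z=s'd .
\]
Note that $\chi$ is $\F_{t-1}$-measurable and $|\chi|\le\min(K,\|s\|\,\|d\|)$. The expansion parameter is
\[
\Lambda=\|s\|+\|y\|_4^2+\|u\|_4^2+|\xi|+\big|\|y\|^2-\tau\big| .
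\]
We claim that
\begin{equation}\label{mom}
\Et[\Lambda^k]\le C_kK^{2k}\rho_t,\qquad k\ge3 .
\end{equation}
Clearly $\|s\|^k\le\rho_t$. Rosenthal's inequality for non-negative summands gives $\Et\|y\|_4^{2k}\le C_k\rho_t$. For the other terms we use that a quadratic form $Q=\sum_{i,j}q_{ij}y_iy_j$ with $\F_{t-1}$-measurable coefficients in a Hilbert space satisfies
\begin{equation}\label{quad}
\Et\|Q-\Et Q\|^k\le C_k\,\Et\Big(\sum_{i,j}\|q_{ij}\|^2y_i^2y_j^2\Big)^{k/2}.
\end{equation}
For the diagonal part this is the Marcinkiewicz--Zygmund inequality in Hilbert space. The off-diagonal part is the average of $4\sum_{i\in I,j\notin I}q_{ij}y_iy_j$ over all subsets $I$. To this sum apply the same inequality twice, first in $(y_i)_{i\in I}$ and then in $(y_j)_{j\notin I}$.

The matrix $J=(|G_{ij}|^2)$ is symmetric with row sums at most $K^2$, so $\|J\|\le K^2$. Also $\|G\e_i\circ G\e_j\|^2=(J^2)_{ij}$. Thus for $Q=\|y\|^2$, $Q=y'Gy$ and $Q=u\circ u$, the sum in \eqref{quad} is at most $K^4\|y\|_4^4$. Finally, $\|u\circ u\|=\|u\|_4^2$ and
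\begin{equation}\label{uu}
\|\Et[u\circ u]\|=\|\dg(G\Sigma G)\|\le K^2\|s\| .
\end{equation}
This proves \eqref{mom}.

We write $U=\cO(V)$ if the Euclidean or Frobenius norm of $U$ is at most $C(K(1+\Lambda))^CV$. By \eqref{mom}, the conditional mean of the norm of an $\cO(\Lambda^3)$ term is at most $CK^C\rho_t$.

Put $\tilde G=(H_{t-1}+bD)^{-1}$, $\tilde u=\tilde Gy$ and $g=y'\tilde Gy$. The resolvent identity gives $\tilde G=G-bGDG+b^2GD\tilde GDG$. Moreover $\|D\|_F\le\Lambda$, $\|u\|_4\le\Lambda^{1/2}$ and $\|Du\|\le\Lambda^{3/2}$. Therefore
\begin{equation}\label{exp}
\begin{split}
\tilde G&=G-bGDG+b^2GDGDG+\cO(\Lambda^3),\\
\tilde u\circ\tilde u&=u\circ u-2b\,u\circ(GDu)+\cO(\Lambda^3),\\
g&=\tau/z+\chi+\xi-b\,u'Du+\cO(\Lambda^3),
\end{split}
\end{equation}
where $u\circ(GDu)$ and $u'Du$ are $\cO(\Lambda^2)$.

By \eqref{disc} and convexity, the points $g$, $\tr(\Sigma G)=\sum_is_iG_{ii}$ and $\tau/z$ all lie in $\mathcal D_R$ with $R=K(2+\Lambda)$. On this disc the first three derivatives of $\log(1-w)$ are $\cO(1)$. This justifies the Taylor expansions below.

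The second-order terms will involve the matrix
\[
W=DGD-yy'GD-DGyy'+\xi\,yy' .
\]
By independence and centering, $\Et[W_{ij}]=(1-1-1+2)s_is_jG_{ij}$ for $i\ne j$. On the diagonal the fourth moments cancel, leaving $\Et[W_{ii}]=-s_i^2G_{ii}$. Hence
\begin{equation}\label{W}
\|\Et W\|_F\le K\|s\|^2,\qquad|\Et\tr(GW)|\le s'Js\le K^2\|s\|^2 .
\end{equation}

\subsubsection*{Step 3. The diagonal of the resolvent}
The Sherman--Morrison formula reads $G_t=\tilde G+\tilde u\tilde u'/(1-g)$. The number $\tilde b=1/(1-\tr(\Sigma G))$ is $\F_{t-1}$-measurable and satisfies $|\tilde b-b|\le CK|\chi|$. By Taylor's formula,
\[
\frac1{1-g}=\tilde b+b^2\xi+\cO(|\chi|\Lambda+\Lambda^2).
\]
Together with \eqref{exp} and $|\chi|\le\Lambda\|d\|$, this gives
\[
d_t-d=b\dg\big(G(yy'-D)G\big)+(\tilde b-b)\,u\circ u+b^2\dg(GWG)+\cO\big((1+\|d\|)\Lambda^3\big).
\]
The first term is conditionally centered, with second moment at most $8s'J^2s\le8K^4\rho_t$. The other three are $\cO((1+\|d\|)\Lambda^2)$, and their conditional means are bounded by \eqref{uu}, \eqref{W} and \eqref{mom}, respectively. We obtain
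\[
\|\Et[d_t-d]\|\le CK^C\rho_t(1+\|d\|),\qquad\Et\|d_t-d\|^2\le CK^C\rho_t(1+\|d\|^2).
\]
Thus, with a suitable $\Gamma=CK^C$,
\[
\Et[1+\|d_t\|^2]\le(1+\Gamma\rho_t)(1+\|d_{t-1}\|^2).
\]
The sums $P_t=\rho_1+\dots+\rho_t\le\rho$ are predictable. So $U_t=(1+\|d_t\|^2)e^{-\Gamma P_t}$ is a supermartingale, and so is $(\rho-P_t)U_t+\sum_{l\le t}\rho_lU_{l-1}$, which starts at $\rho$. It follows that
\begin{equation}\label{gron}
\E\sum_t\rho_t(1+\|d_{t-1}\|^2)\le\rho\,e^{\Gamma}.
\end{equation}

\subsubsection*{Step 4. The determinant}
Integrate the differential $\tr(H^{-1}dH)$ of $\tr\log H$ along the segments from $H_{t-1}$ to $H_{t-1}+bD$ and from there to $H_t$. This gives
\[
\tr\log H_t-\tr\log H_{t-1}=b\tr(DG)-\tfrac{b^2}2\tr(DGDG)+\log(1-g)+\cO(\Lambda^3).
\]
With $\omega=g-\tau/z$ we have $\log(1-g)=\log(1-\tau/z)-b\omega-b^2\omega^2/2+\cO(|\omega|^3)$. Insert \eqref{exp} and use $\tr(\Sigma G)=\tau/z+\chi$. The terms $\pm b\chi$ cancel, and
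\[
\begin{split}
\Phi_t-\Phi_{t-1}={}&b\tr((D-\Sigma)G)-b\xi-b^2\chi\xi\\
&-\tfrac{b^2}2\big[\tr(DGDG)-2u'Du+\xi^2\big]+\cO(|\chi|^2+\Lambda^3).
\end{split}
\]
The first three terms are conditionally centered. The bracket has the same conditional mean as $\tr(GW)$. By \eqref{W} and \eqref{mom},
\[
|\Et[\Phi_t-\Phi_{t-1}]|\le CK^C\rho_t(1+\|d_{t-1}\|^2).
\]
In view of \eqref{gron}, there is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{EPhi}
|\E\,\Phi_n(z)|\le\rho\exp(C_0K^{C_0}).
\end{equation}

\subsubsection*{Step 5. Counting eigenvalues}
Fix an outcome. The function $\Phi_n$ is analytic for $|z|>1$, $\im z>0$, and tends to $0$ at infinity. It extends continuously to real $x$ with $|x|\ge1$, except for logarithmic singularities at the finitely many zeros of the rational function $\det H_n$. For such $x$ the matrix
\[
H_n(x)=x\I+\sum_t\frac{\tau_t}{x-\tau_t}D_t-M
\]
is real symmetric, and the middle sum has norm less than $1$. For $x>1$ we have $\im\Phi_n(x)=\pi\nu(x)$, where $\nu(x)$ is the number of negative eigenvalues of $H_n(x)$. If $\lambda_1(M)>3$, then $\nu\ge1$ on $[1,2]$.

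Choose an integer $q>C_0$, and put
\[
\phi=\frac{\pi}{3q},\qquad w(z)=z^{-2}\exp\big(-(z-1)^{-q}\big).
\]
In the sector $0\le\arg(z-1)\le\phi$ we have $|w(z)|\le|z|^{-2}\exp(-|z-1|^{-q}/2)$. Cauchy's theorem yields
\[
\pi\int_1^\infty\nu(x)w(x)\,dx=\im\int_{1+e^{{\rm i}\phi}(0,\infty)}\Phi_n(z)w(z)\,dz .
\]
On the ray $|\Phi_n|\le C_{n,p}\log K$, so Fubini's theorem applies. By \eqref{EPhi},
\[
\P(\lambda_1(M)>3)\int_1^2w(x)\,dx\le\rho\int_0^\infty\exp\Big(C_0\Big(2+\frac2{r\sin\phi}\Big)^{C_0}-\frac1{2r^q}\Big)\frac{dr}{1+r^2}.
\]
The last integral is a finite absolute constant because $q>C_0$.

For $x<-1$, the number of positive eigenvalues of $H_n(x)$ is $-\im\Phi_n(x)/\pi$. It is at least $1$ on $[-2,-1]$ if $\lambda_p(M)<-3$. The same argument, in the mirror image of the sector and with weight $w(-z)$, gives $\P(\lambda_p(M)<-3)\le C\rho$.
\end{proof}

\section{Proof of Theorem~\ref{thm:diag}}\label{sec:p1}

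From now on $a=a_{np}$ and $x=\X/a$, with columns $x_t$ and entries $x_{it}$. Put
\[
s_{it}=\Et[x_{it}^2\wedge1]=\frac{v_{it}}{a^2},\qquad\gamma_t=\sum_is_{it},\qquad k_{it}=\Et[x_{it}^4\wedge1],\qquad h_{it}=\frac{h(\sigma_{it})}{np}.
\]
Given a level $\vep>0$, we call $x_{it}$ \emph{large} if $|x_{it}|>\vep$. We write $\bar x_{it}=x_{it}\1(|x_{it}|\le\vep)$ and $m_{it}=\Et[\bar x_{it}]$.

Three standard facts about bounded adapted variables will be used repeatedly. To obtain each, stop just before the predictable sum concerned exceeds $\eta>0$. Then apply the inequality of Markov, Chebyshev or Rosenthal \cite[Theorem~2.12]{HH}, respectively.
\begin{itemize}
\item[(S1)] If $\xi_t\ge0$, then $\P(\sum_t\xi_t>\delta)\le\eta/\delta+\P(\sum_t\Et\xi_t>\eta)$.
\item[(S2)] If $\xi_t$ are vectors with $\sum_t(\|\Et\xi_t\|+\Et\|\xi_t\|^2)\stp0$, then $\|\sum_t\xi_t\|\stp0$.
\item[(S3)] With $\Theta=\sum_i(\sum_t\Et\xi_{it}^2)^2+\sum_{i,t}\Et\xi_{it}^4$,
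\[
\P\Big(\max_i\Big|\sum_t(\xi_{it}-\Et\xi_{it})\Big|>\delta\Big)\le C\eta\delta^{-4}+\P(\Theta>\eta).
\]
If $\xi_{1t},\dots,\xi_{pt}$ are independent given $\F_{t-1}$, the same holds with column sums in place of row sums.
\end{itemize}

\begin{lemma}\label{lem:basic}
The following hold for every fixed $\vep>0$.
\begin{enumerate}
\item $\sum_{i,t}h_{it}=O_\P(1)$ and $h^*:=\max_i\sum_th_{it}+\max_t\sum_ih_{it}\stp0$. Under \eqref{plus}, $h^*=O_\P((np)^{-c})$ for some $c>0$.
\item $\Pt(|x_{it}|>\vep)\le C_\vep h_{it}$. The number $N_\vep$ of large entries and $\max_{i,t}|x_{it}|$ are $O_\P(1)$. With probability tending to $1$, no two large entries share a row or a column.
\item $\sum_{i,t}(s_{it}^2+m_{it}^2)\stp0$.
\item $\sum_i(\sum_tk_{it})^{3/2}+\sum_t(\sum_ik_{it})^{3/2}\stp0$, and $\limsup_n\sum_{i,t}\E[(|x_{it}|\wedge\vep)^6]\le C\vep^{6-\alpha}$.
\item $\sum_{i,t}\sup_{u\ge\vep}\big|\Pt(|x_{it}|>u)-\sigma_{it}^\alpha u^{-\alpha}/(np)\big|\stp0$.
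\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of $h$, every non-decreasing $f$ with $f(0)=0$ satisfies
\begin{equation}\label{dom}
\Et f(|x_{it}|)\le h_{it}\cdot np\,\E f(|Z|/a).
\end{equation}
All moment bounds below come from \eqref{dom} and Karamata's theorem. Let $T_R=\sum_{i,t}h_{it}\1(h(\sigma_{it})>R)$. By (V), $\sup_n\E[T_R]\to0$ as $R\to\infty$.

(1) The total sum has bounded mean, and $h^*\le R/p+R/n+2T_R$. Under \eqref{plus}, the variables $h(\sigma_{it})$ are bounded in $L^q$ for some $q>1$. Jensen's inequality then gives $\E[(h^*)^q]\le C(p^{1-q}+n^{1-q})$.

(2) The first claim is a case of \eqref{dom}, which also gives $\limsup_n\E[N_\vep]\le C\vep^{-\alpha}$. This proves the tightness statements. Count each pair of large entries in a common row or column at the time when it is completed. The conditional means of these counts sum to at most $C_\vep h^*(N_\vep+\sum h_{it})\stp0$. Now apply (S1).

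(3) For $\alpha<4$ we have both $s_{it}^2\le k_{it}\le Ch_{it}$ and $s_{it}\le h(\sigma_{it})(np)^{-\min(1,2/\alpha)+o(1)}$. So $\sum s_{it}^2\le o(1)R^2+CT_R$. For $\alpha=4$,
\[
\sum s_{it}^2\le Ca^{-4}\sum\sigma_{it}^4=O_\P(1/L(a)).
\]
If $\alpha>1$, centering gives $|m_{it}|\le\Et[|x_{it}|\1(|x_{it}|>\vep)]\le C_\vep h_{it}$, and (1) applies. If $\alpha\le1$, we have both $m_{it}^2\le C_\vep h_{it}$ and $|m_{it}|\le h(\sigma_{it})(np)^{-1+o(1)}$, and we argue as for $s_{it}$.

(4) We have $k_{it}\le Ch_{it}$ for $\alpha<4$ and $k_{it}\le(np)^{o(1)}h_{it}$ for $\alpha=4$. So the first claim follows from (1). The second follows from \eqref{dom}.

(5) The monotone functions $w\mapsto np\,\P(w|Z|>a)$ converge to $w^\alpha$, uniformly on bounded subsets of $[0,\infty)$. Entries with $h(\sigma_{it})\le R$ have $\sigma_{it}^\alpha\le R$, so together they contribute $o(1)$. The others contribute at most $C_\vep T_R$.
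\end{proof}

\begin{lemma}\label{lem:sums}
We have
\[
\max_i\Big|\sum_tx_{it}^2-\max_tx_{it}^2-\sum_ts_{it}\Big|\stp0,\qquad
\max_t\Big|\|x_t\|^2-\max_ix_{it}^2-\gamma_t\Big|\stp0 .
\]
\end{lemma}

\begin{proof}
Let $\vep<1$. If row $i$ has at most one large entry, then $\sum_tx_{it}^2-\max_tx_{it}^2$ is within $\vep^2$ of $\sum_t\bar x_{it}^2$. Also $0\le\sum_t(s_{it}-\Et\bar x_{it}^2)\le C_\vep h^*$. By (S3) and Lemma~\ref{lem:basic}(4),
\[
\limsup_n\P\Big(\max_i\Big|\sum_t(\bar x_{it}^2-\Et\bar x_{it}^2)\Big|>\delta\Big)\le C\eta\delta^{-4}+C\vep^{6-\alpha}/\eta .
\]
Let $\vep\to0$ and then $\eta\to0$. The proof for columns is identical.
\end{proof}

\subsubsection*{Sufficiency}
Assume (D1) and (D2), that is, $\max_t\gamma_t\stp0$ and $\max_i\sum_ts_{it}\gamma_t\stp0$. Fix $\delta,\rho\in(0,1)$ and $\vep\le\delta/2$. Write
\[
x=\bar x+w,\qquad\bar x=\delta y+m ,
\]
so that $w$ consists of the large entries.

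With probability tending to $1$, the matrix $ww'$ is diagonal and
\[
\|\bar xw'\|_F^2\le\max_{i,t}x_{it}^2\ \sum_{i,t}\1(|x_{it}|>\vep)\sum_{j\ne i}\bar x_{jt}^2 .
\]
The conditional means in the last sum add up to at most $C_\vep\max_t\gamma_t\sum h_{it}$. So $\|\bar xw'\|_F\stp0$ by (S1).

Next, $\|m\|_F\stp0$ by Lemma~\ref{lem:basic}(3). The matrix $\delta ym'=\sum_t\delta y_tm_t'$ is a sum of martingale differences. Their conditional second moments in Frobenius norm add up to at most $\max_t\gamma_t\|m\|_F^2$, so (S2) applies. Altogether,
\begin{equation}\label{reduce}
\|\off(xx')-\delta^2\off(yy')\|\stp0 .
\end{equation}

The columns of $y$ satisfy the assumptions of Proposition~\ref{prop}. Moreover,
\[
\Et[y_{it}^2]\le s_{it}/\delta^2,\qquad\Et|y_{it}|^k\le(2/\delta)^k\,\Et|\bar x_{it}|^k .
\]
In particular $\tau_t\le\gamma_t/\delta^2$. For $\xi_{it}=\gamma_ty_{it}^2$, Lemma~\ref{lem:basic}(4) gives $\Theta\le O_\P(1)\max_t\gamma_t^4$. Hence (S3) and (D2) yield $\max_i\sum_t\tau_ty_{it}^2\stp0$. By Lemma~\ref{lem:basic}(3),(4),
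\[
\limsup_n\P\Big(\sum_t\rho_t>\rho\Big)\le C\delta^{-6}\vep^{6-\alpha}/\rho .
\]
Proposition~\ref{prop} and \eqref{reduce} now show that
\[
\limsup_n\P\big(\|\off(xx')\|>4\delta^2\big)\le C\rho+C\delta^{-6}\vep^{6-\alpha}/\rho .
\]
Letting $\vep\to0$ and then $\rho\to0$ proves \eqref{diag}.

\subsubsection*{Necessity}
Put $M_t=\off(\sum_{l\le t}x_lx_l')$ and assume $\|M_n\|\stp0$. We now take a large level $\vep\ge1$, so that $\limsup_n\P(x\ne\bar x)$ is as small as we wish. Put $\bar s_{it}=\Et[\bar x_{it}^2]\le\vep^2s_{it}$.

We first show that
\begin{equation}\label{maxM}
\max_t\|M_t\|\stp0 .
\end{equation}
Let $T$ be the first $t$ with $\|M_t\|>\delta$. On $\{T\le n\}$ choose an $\F_T$-measurable unit vector $v$ with $|v'M_Tv|>\delta$. Put $\xi_t=\1(t>T)\,v'\off(\bar x_t\bar x_t')v$. Expanding $\bar x_t$ around $m_t$ splits $\xi_t$ into orthogonal constant, linear and quadratic parts, and gives
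\[
|\Et\xi_t|\le\|m_t\|^2,\qquad\Et\xi_t^2\le\|m_t\|^4+4\vep^2\|m_t\|^2+2\|\bar s_t\|^2 .
\]
So $\sum_t\xi_t\stp0$ by (S2) and Lemma~\ref{lem:basic}(3). On $\{T\le n,\ x=\bar x\}$ we have $\|M_n\|\ge\delta-|\sum_t\xi_t|$. This proves \eqref{maxM}.

Since
\[
\|x_t\|^2-\max_ix_{it}^2\le\|\off(x_tx_t')\|=\|M_t-M_{t-1}\|,
\]
condition (D1) follows from \eqref{maxM} and Lemma~\ref{lem:sums}.

For (D2) we use the identity
\[
\|M_n\e_i\|^2=\sum_tx_{it}^2\sum_{j\ne i}x_{jt}^2+2\sum_tx_{it}(M_{t-1}x_t)_i .
\]
Let $Q_t=M_{t-1}\1(\|M_{t-1}\|\le1)$ and $\xi_t=\bar x_t\circ Q_t\bar x_t$. The matrix $Q_t$ has zero diagonal, and the matrix of its squared entries has norm at most $1$. Therefore
\[
\|\Et\xi_t\|\le\|m_t\|^2,\qquad\Et\|\xi_t\|^2\le\|\bar s_t\|^2+\vep^2\|m_t\|^2 .
\]
By (S2) and \eqref{maxM}, the last sum in the identity tends to zero in probability, uniformly in $i$. Hence so does the first. In particular $\max_i\sum_t\xi_{it}\stp0$ for
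\[
\xi_{it}=(x_{it}^2\wedge1)\sum_{j\ne i}(x_{jt}^2\wedge1).
\]
If $\gamma_t\le1$, the second and fourth conditional moments of the inner sum are at most $C\gamma_t$. So (D1) and Lemma~\ref{lem:basic}(4) give $\Theta\stp0$ in (S3). We conclude that
\[
\max_i\sum_ts_{it}(\gamma_t-s_{it})=\max_i\sum_t\Et\xi_{it}\stp0 .
\]
Together with Lemma~\ref{lem:basic}(3), this is (D2).\qed

\section{Proof of Theorem~\ref{thm:pp}}\label{sec:p2}

Put $B=a^{-2}(\bS-c_n\I)$, $\Delta_i=\max_tx_{it}^2$ and $\Delta=\diag(\Delta_1,\dots,\Delta_p)$. Statement (b) holds if and only if $\|\off(B)\|\stp0$ and $\|\diag(B)-\Delta\|\stp0$. By Theorem~\ref{thm:diag} and Lemma~\ref{lem:sums}, this is equivalent to (a).

\subsubsection*{The row maxima}
We show, without using (D1)--(D3), that
\begin{equation}\label{ppD}
\sum_i\delta_{\Delta_i}\std N .
\end{equation}
This is an instance of the Poisson limit theorem for adapted arrays \cite{DR}; we include the short argument. Let $f\ge0$ be a finite linear combination of indicators of half-lines $(u,\infty)$, $u>0$. Put $\pi_{it}=\Et[1-e^{-f(x_{it}^2)}]$. By Lemma~\ref{lem:basic} and \eqref{lln}, $\max\pi_{it}\stp0$ and
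\[
\sum_{i,t}\pi_{it}\stp\kappa:=\E\int(1-e^{-f})\,dN .
\]
The products $\prod_{l\le t}\prod_ie^{-f(x_{il}^2)}/(1-\pi_{il})$ form a martingale with mean $1$. Stop it before the first column in which some $\pi_{it}$ exceeds $1/2$ or their accumulated sum exceeds $\kappa+1$. The stopped martingale is bounded by $e^{2(\kappa+1)}$, and with probability tending to $1$ it is never stopped. Hence $\E\exp(-\sum f(x_{it}^2))\to e^{-\kappa}$, which gives $\sum_{i,t}\delta_{x_{it}^2}\std N$. Now \eqref{ppD} follows from Lemma~\ref{lem:basic}(2).

By \eqref{ppD} and Weyl's inequality, (b) implies (c).

\subsubsection*{The converse without leverage}
Assume (c). We may take all volatilities to be $\F_0$-measurable. Write $\lambda_j=\lambda_j(B)$, and order the rows so that $\Delta_{i_1}\ge\Delta_{i_2}\ge\cdots$. For fixed $k$, both $(\lambda_j)_{j\le k}$ and $(\Delta_{i_j})_{j\le k}$ converge in law to the $k$ largest points of $N$. These points are distinct and positive, and they tend to zero as $k\to\infty$. Also $\lambda_p\stp0$.

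Fix $\delta>0$. By Jensen's inequality and (c),
\[
\sum_i(|B_{ii}|-\delta)_+\le\sum_j(|\lambda_j|-\delta)_+=O_\P(1).
\]
So only $O_\P(1)$ rows have $|B_{ii}|>2\delta$ or $\Delta_i>\delta$. By Lemma~\ref{lem:sums}, the $\F_0$-measurable set
\[
\mathcal J=\Big\{i:\Big|\sum_ts_{it}-c_n/a^2\Big|>4\delta\Big\}
\]
has $O_\P(1)$ elements. Given $\F_0$, the probability that one of its rows contains a large entry is at most $C_\vep|\mathcal J|h^*\stp0$. As $\delta$ and $\vep$ are arbitrary, Lemma~\ref{lem:sums} gives $B_{i_ji_j}-\Delta_{i_j}\stp0$ for each fixed $j$.

Ky Fan's inequality says that $\sum_{j\le k}\lambda_j\ge\sum_{j\le k}B_{i_ji_j}$. Both sides have the same limit law. The difference of their arctangents is therefore non-negative with mean tending to zero. By tightness, the difference of the two sides tends to zero in probability. Thus $\lambda_j-B_{i_ji_j}\stp0$ for every $j$.

We prove by induction that $\mathbf v_j(B)$ is within $o_\P(1)$ of $\pm\e_{i_j}$. Write $\e_{i_j}=\sum_l\theta_l\mathbf v_l(B)$. The induction hypothesis gives $\theta_l\stp0$ for $l<j$. Hence
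\[
o_\P(1)=\lambda_j-B_{i_ji_j}=\sum_l\theta_l^2(\lambda_j-\lambda_l)\ge(\lambda_j-\lambda_{j+1})\sum_{l>j}\theta_l^2-o_\P(1).
\]
The gap has a strictly positive limit in law, so $\theta_j^2\stp1$. Consequently, for each fixed $k$,
\[
\|B-\Delta\|\le|\lambda_{k+1}|+|\lambda_p|+\Delta_{i_{k+1}}+o_\P(1).
\]
Letting $n\to\infty$ and then $k\to\infty$ proves (b).\qed

\begin{remark}\label{rem:lev}
With leverage, the volatility can move an extreme value from one row to another. Let $\alpha\in(2,4)$, $\E[Z^2]=1$, $a^2=o(n)$, $c_n=n$, and let $n$ be even. Take $\sigma_{it}=1$ for $t\le n/2$. Let $U_i$ and $\tilde U_i$ be the maxima of $X_{it}^2$ over $t\le n/2$ and $t>n/2$, with $U_{p+1}=U_1$. For $t>n/2$ let $\sigma_{it}^2$ be $1+2(U_{i+1}-U_i)/n$, clipped to $[0,2]$. Then (D1) and (D2) hold, but (D3) fails. Lemmas~\ref{lem:basic} and~\ref{lem:sums} give $S_{ii}-n=U_{i+1}+\tilde U_i+o_\P(a^2)$ uniformly in $i$. The proof of Lemma~\ref{lem:basic}(2) also gives $\max_i(U_{i+1}\wedge\tilde U_i)=o_\P(a^2)$. So (c) holds.
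\end{remark}

\section{Proofs of the corollaries}\label{sec:p3}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
By \eqref{dom}, $s_{it}\le Ch_{it}$ if $\alpha<2$, and $s_{it}\le(np)^{o(1)}h_{it}$ if $\alpha=2$. By Lemma~\ref{lem:basic}(1), the maximal row and column sums of $(s_{it})$ tend to zero. This proves (1).

For $\alpha>2$, put $s_{it}^\circ=\Et[x_{it}^2]$. Then $0\le s_{it}^\circ-s_{it}\le Ch_{it}$. So the replacement changes the quantities in (D1) and (D3) by at most $Ch^*$. It changes the quantity in (D2) by at most $C\max_t\sum_is^\circ_{it}\cdot\sum_{i,t}h_{it}$, which is negligible under (D1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mom}]
We have $a^2=n^{2(1+\beta)/\alpha+o(1)}$, and $r>r^*$ means that
\begin{equation}\label{rstar}
\beta+\frac2r<\frac{2(1+\beta)}\alpha,\qquad1+\beta+\frac{2\beta}r<\frac{4(1+\beta)}\alpha .
\end{equation}
Put $q=r/2>1$ and $W_t=\sum_i\sigma_{it}^2$. By Jensen's and Markov's inequalities,
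\[
\|(W_t)_t\|_q=O_\P(pn^{1/q}),\qquad\max_i\|(\sigma_{it}^2)_t\|_q=O_\P((np)^{1/q}).
\]
The first bound gives (D1). If $q\le2$, it also gives (D2), because $\sum_t\sigma_{it}^2W_t\le\|(W_t)_t\|_q^2$. If $q>2$, H\"older's inequality yields $\max_i\sum_t\sigma_{it}^2W_t=O_\P(np^{1+1/q})$, and (D2) follows from \eqref{rstar}.

For sharpness, choose $r'\in(r,r^*)$. Let $\sigma_{it}=\zeta_i+\eta_t$, where all $\zeta_i,\eta_t$ are iid with tail $x^{-r'}$, $x\ge1$, and independent of the noise. Then
\[
\max_tW_t\ge p\max_t\eta_t^2,\qquad\max_i\sum_t\sigma_{it}^2W_t\ge np\max_i\zeta_i^2 .
\]
The right-hand sides have exact orders $pn^{2/r'}$ and $np^{1+2/r'}$ in probability. At $r'$ one of the inequalities \eqref{rstar} is strictly reversed, so (D1) or (D2) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dep}]
Conditions (D1) and (D2) hold by Corollary~\ref{cor:mom}. Put $Y_{it}=\sigma_{it}^2-\E[\sigma_{it}^2]$ and $Y_t=Y_{1t}$. Condition (D3) becomes
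\begin{equation}\label{D3'}
\max_i\Big|\sum_tY_{it}\Big|=o_\P(a^2).
\end{equation}

\emph{Case 1.} The left side is $O_\P(np^{1/q})$ for every $q$, and $2(1+\beta)/\alpha>1$.

\emph{Case 2.} Choose $\theta'\in(\alpha/2-1,\theta\wedge1)$. Let $\mathcal G_t=\sigma(Y_l:l\le t)$, trivial for $t\le0$. The mixing coefficients $\alpha_j$ satisfy
\[
\|\E[Y_t\mid\mathcal G_{t-j}]\|_{L^q}\le C\alpha_j^{1/q-1/r}\|Y_t\|_{L^r},\qquad1\le q\le r;
\]
see \cite[Lemma~2.1]{Mc}. For $q>1$ close to $1$ and large $r$, the right side is $O(j^{-\theta'})$.

Put $k=\lceil a^2\rceil$, $\hat Y_t=\E[Y_t\mid\mathcal G_{t-k}]$ and $\check Y_t=Y_t-\hat Y_t$. Then $\E|\sum_t\hat Y_t|\le Cnk^{-\theta'}$. For $l\le t$ we have $\E[\check Y_t\check Y_l]=\E[\check Y_tY_l]$. This vanishes if $t-l\ge k$, and is otherwise $O((1+t-l)^{-\theta'})$ by H\"older's inequality. So $\E(\sum_t\check Y_t)^2\le Cnk^{1-\theta'}$. Since $2(1+\theta')>\alpha$,
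\[
p\,\P\Big(\Big|\sum_tY_t\Big|>\delta a^2\Big)\le C_\delta\,np\,k^{-1-\theta'}\to0 .
\]

\emph{Case 3.} We may assume $\theta<1$. A smooth function $f$ of a standard normal vector satisfies $\|f-\E f\|_{L^q}\le C_q\|\,\|\nabla f\|\,\|_{L^q}$; see \cite{Pi}. For $f=\sum_t\sigma_{1t}^2$ we have
\[
\|\nabla f\|^2=4\sum_{t,l}\sigma_{1t}^2\sigma_{1l}^2\operatorname{cov}(\log\sigma_{1t},\log\sigma_{1l}).
\]
Therefore $\|\sum_tY_t\|_{L^q}\le C_qn^{1-\theta/2}$ for all $q\ge2$. The left side of \eqref{D3'} is thus $O_\P(p^{1/q}n^{1-\theta/2})$, which suffices for large $q$.

\emph{Sharpness.} By Theorem~\ref{thm:pp} it is enough to disprove \eqref{D3'}. In the Gaussian case, $\operatorname{cov}(Y_1,Y_{1+j})\sim c'j^{-\theta}$ with $c'>0$. So $\sum_tY_t$ has variance of order $n^{2-\theta}$. The $L^4$-bound above and the Paley--Zygmund inequality show that $|\sum_tY_t|\ge c''n^{1-\theta/2}$ with probability bounded away from zero. Since $n^{1-\theta/2}/a^2\to\infty$, \eqref{D3'} fails.

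For the mixing case, place random intervals on the time axis, independently for each row. Their left endpoints form a unit rate Poisson process on $\mathbb R$, and their lengths are iid with tail $x^{-1-\theta}$, $x\ge1$. Let $\sigma_{it}^2=2$ if $t$ is covered in row $i$, and $\sigma_{it}^2=1$ otherwise. Unless an interval covers $[0,j]$, the row from time $j$ on is determined by intervals starting after $0$. That exception has probability at most $j^{-\theta}/\theta$, so the mixing rate is $O(j^{-\theta})$.

Let $k=\lceil a^2\rceil$, which is $o(n)$ as $\beta<\alpha/2-1$. Consider the intervals, in all $p$ rows, that start in $[1,n/2]$ and are longer than $k$. Their number is Poisson with mean of order $np\,k^{-1-\theta}\to\infty$, and given their number they are iid. So adding one more independent interval of this kind changes the law of the field by $o(1)$ in total variation. If \eqref{D3'} held, it would hold both before and after the addition. But by the ergodic theorem the addition raises one row sum by at least $(\P(\sigma_{11}=1)+o_\P(1))k$, and $\P(\sigma_{11}=1)>0$. This is a contradiction.
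\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:p4}

Let $\mathcal I$ be the set of rows containing a large entry, and put $\Delta^\vep=\sum_{i\in\mathcal I}\Delta_i\e_i\e_i'$. By Theorem~\ref{thm:pp}, both $B$ and $\diag(B)$ are within $\vep^2+o_\P(1)$ of $\Delta^\vep$. Consider
\[
\xi_t=\sum_{l<t}\sum_{i,j}A_{ij}^2\,\1(|x_{jl}|>\vep,\ |x_{it}|>\vep).
\]
Since $\sum_iA_{ij}^2\le\|\A\|^2$, we have $\sum_t\Et\xi_t\le C_\vep N_\vep\|\A\|^2h^*\stp0$. With probability tending to $1$, large entries lie in distinct columns. So (S1) gives
\begin{equation}\label{Aoff}
\sum_{i,j\in\mathcal I,\ i\ne j}A_{ij}^2\stp0 .
\end{equation}
The matrices $\A^{1/2}\Delta^\vep\A^{1/2}$ and $(\Delta^\vep)^{1/2}\A(\Delta^\vep)^{1/2}$ have the same eigenvalues. By \eqref{Aoff}, the latter is within $o_\P(1)$ of $\Delta^\vep\diag(\A)$. The first assertion follows from Weyl's inequality on letting $\vep\to0$.

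Now assume $\inf A_{ii}>0$. By \eqref{ppD}, for small $\vep$ the $j+1$ largest numbers $A_{ii}\Delta_i$ come from large entries, with limiting probability close to $1$. By Lemma~\ref{lem:basic}(5) and \eqref{lln},
\[
\sum_{i,t}\sup_{\omega\in\mathbb R}\Pt\big(|x_{it}|>\vep,\ |A_{ii}x_{it}^2-\omega|\le\delta\big)\le C_\vep\delta+o_\P(1).
\]
Take for $\omega$ the corresponding values of the at most $N_\vep$ earlier large entries, and apply (S1). The probability that two large entries have values $A_{ii}x_{it}^2$ within $\delta$ of each other then tends to zero, as $n\to\infty$ and afterwards $\delta\to0$. By the first assertion, the distance from $\lambda_j(a^{-2}\mathbf T)$ to the other eigenvalues is therefore bounded away from zero in probability.

Let $i=L_j$. On the event $\{i\in\mathcal I\}$, relation \eqref{Aoff} gives
\[
\big\|(a^{-2}\mathbf T-B_{ii}A_{ii}\I)\A^{1/2}\e_i\big\|=\big\|\A^{1/2}(B\A\e_i-B_{ii}A_{ii}\e_i)\big\|\le C\vep^2+o_\P(1).
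\]
As $\vep$ is arbitrary, the left side is $o_\P(1)$. Moreover $B_{ii}A_{ii}=\lambda_j(a^{-2}\mathbf T)+o_\P(1)$, and $\|\A^{1/2}\e_i\|^2=A_{ii}$ is bounded below. Expanding $\A^{1/2}\e_i$ in the eigenvectors of $\mathbf T$ proves the second assertion.\qed

\end{document}
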